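\documentclass{amsart}

\usepackage{hyperref}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\numberwithin{equation}{section}

\DeclareMathOperator{\Ant}{Ant}

\title[A fibration criterion on GCBA spaces]{A fibration criterion for maps on geodesically complete spaces with curvature bounded above}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the distance maps, and more generally the DC maps, on geodesically complete spaces with curvature bounded above that are local Hurewicz fibrations with contractible fibers and remain so under small perturbations.
The condition is the contractibility of the superlevel sets of directional derivatives.
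It follows that Fujioka's theorems on $(\varepsilon,\delta)$-noncritical maps hold in all dimensions whenever $\sin\delta\le\sin^2\varepsilon$, and this bound is optimal.
We also extend his sphere theorem and answer his question on tripods.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:int}

The local topology of a metric space with a curvature bound is usually studied through distance maps $f=(|a_1\cdot|,\dots,|a_k\cdot|)$.
The basic problem is to decide from the spaces of directions whether $f$ behaves like a submersion.
For lower curvature bounds, Perelman \cite{Per} found angle inequalities which guarantee that $f$ is locally a bundle map.

For upper curvature bounds, the appropriate class is that of \textit{GCBA spaces}: separable, locally compact, locally CAT($\kappa$) spaces in which geodesics are locally extendable.
Their structure theory is due to Lytchak and Nagano \cite{LN:geod}, \cite{LN:top}.
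In this class even strainer maps need not be bundle maps, and the substitute is the following.
We call $f$ a \textit{local fibration} at $p$ if $p$ has arbitrarily small open neighborhoods $V$ such that $f(V)$ is open in $\mathbb R^k$ and $f:V\to f(V)$ is a Hurewicz fibration with contractible fibers.
Strainer maps are local fibrations by \cite[5.1]{LN:top}.

Fujioka \cite{F:nc} extended this to a larger class of maps.
For $\xi,\eta$ in the space of directions $\Sigma_p$, his \textit{antipodal distance} is
\[\overline{|\xi\eta|}:=\max_{\bar\xi\in\Ant(\xi)}|\bar\xi\eta|=\max_{\bar\eta\in\Ant(\eta)}|\xi\bar\eta|,\]
where $\Ant(\xi)$ is the set of points at distance $\pi$ from $\xi$ (the equality is \cite[4.1]{F:nc}).
A collection $\{\xi_i\}_{i=1}^k$ is \textit{$(\varepsilon,\delta)$-noncritical} if there is $\eta$ such that
\begin{equation}\label{eq:nc}
\overline{|\xi_i\xi_j|}<\pi/2+\delta\quad(i\neq j),\qquad\overline{|\xi_i\eta|}<\pi/2-\varepsilon\quad(1\le i\le k).
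\end{equation}
Suppose the directions $a_i'$ from $p$ to $a_i$ form such a collection, with $\delta$ sufficiently small in terms of $\varepsilon$ and the dimension of the tangent cone $T_p$.
He proved that $f$ is then a local fibration at $p$, and a bi-Lipschitz chart if $k=\dim T_p$ (\cite[1.6, 1.7]{F:nc}; see \cite{F:ext} for an application).
In other directions, Lytchak, Nagano, and Stadler \cite{LNS} studied strainer maps with one additional non-straining coordinate, and Fujioka and Gu \cite{FG:top}, \cite{FG:geod} developed strainer theory for Busemann spaces.

These results rest on sufficient conditions given by angle inequalities.
In this paper we give a condition that is necessary and sufficient, once the fibration property is required to be stable.
It applies to every \textit{DC map}, that is, every map whose coordinates are locally differences of Lipschitz convex functions.
Below, $U$ is a tiny ball in a GCBA space (Sec.\ \ref{sec:gcba}), and $f'$ denotes the directional derivative.
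Distance maps from points of $U$ are DC on $U$.

\begin{dfn}\label{dfn:reg}
A DC map $f:U\to\mathbb R^k$ is \textit{regular} at $p\in U$ if there is $\varepsilon>0$ such that the set
\[\{\xi\in\Sigma_x\mid\langle\lambda,f'(\xi)\rangle>t\}\]
is contractible for every $x\in B(p,\varepsilon)$, every unit vector $\lambda\in\mathbb R^k$, and every $0<t<\varepsilon$.
\end{dfn}

For a distance map, this set is $\{\xi\mid\sum_i\lambda_i\cos|a_i'\xi|<-t\}$.
For a smooth map on a Riemannian manifold, regularity means that the differential is surjective.

\begin{ex}
On the Euclidean cone over a circle of length $l\ge2\pi$, the function $|a\cdot|$ is regular at every point other than $a$, because the sets in Definition \ref{dfn:reg} are open arcs.
If $l\ge3\pi$, no distance function is noncritical at the vertex (\cite[1.4]{F:nc}).
\end{ex}

\begin{ex}
It is not enough to test the point $p$ alone.
The DC function $y-2|y|+2|y-x^2|$ on $\mathbb R^2$ has the same derivative as $y$ at the origin.
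However, at $(x,x^2)\neq(0,0)$ the set in Definition \ref{dfn:reg} with $\lambda=1$ is disconnected for $2|x|\le t<1$.
\end{ex}

Our main result is the following.

\begin{thm}\label{thm:main}
For a DC map $f:U\to\mathbb R^k$ and $p\in U$, the following are equivalent.
\begin{enumerate}
\item $f$ is regular at $p$.
\item There are $L>0$ and a continuous map $R$ from a neighborhood of $(p,f(p))$ in $U\times\mathbb R^k$ to $U$ such that
\begin{equation}\label{eq:soft}
f(R(x,y))=y,\qquad|x,R(x,y)|\le L|f(x)-y|.
\end{equation}
\item There is $\varepsilon>0$ such that, for every $\varepsilon$-Lipschitz DC map $u:B(p,\varepsilon)\to\mathbb R^k$, the map $f+u$ is a local fibration at every point of $B(p,\varepsilon)$.
\end{enumerate}
In this case, for every sufficiently small $r>0$, the set $V=B(p,r)\cap f^{-1}(D)$ with $D=B(f(p),r/(8L))$ is contractible, and $f:V\to D$ is a Hurewicz fibration with contractible fibers.
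\end{thm}

\begin{rem}
The constant $L$ depends only on $\dim T_p$, the local Lipschitz constant of $f$, and the number $\varepsilon$ in Definition \ref{dfn:reg}.
The perturbations in (3) cannot be omitted, as the function $x^3$ on $\mathbb R$ shows.
\end{rem}

We also obtain an inverse function theorem together with its converse.

\begin{thm}\label{thm:open}
If a DC map $f:U\to\mathbb R^k$ is regular at $p$, then $k\le\dim T_p$ and $f$ is $c$-open near $p$ for some $c>0$.
A DC map $f:U\to\mathbb R^k$ is a bi-Lipschitz open embedding near $p$ if and only if it is regular at $p$ and $k=\dim T_p$.
\end{thm}

Next we give a test for regularity that involves only one space of directions.
Let $\Sigma$ be a compact, geodesically complete CAT($1$) space of diameter $\pi$.
We call $\{\xi_i\}_{i=1}^k$ in $\Sigma$ \textit{independent} if for every $I\subset\{1,\dots,k\}$ there is $\zeta\in\Sigma$ such that
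\begin{equation}\label{eq:ind}
\overline{|\xi_i\zeta|}<\pi/2\quad(i\in I),\qquad|\xi_j\zeta|<\pi/2\quad(j\notin I).
\end{equation}
On the unit sphere this is exactly linear independence.

\begin{thm}\label{thm:sharp}
Let $0<\varepsilon,\delta<\pi/2$.
\begin{enumerate}
\item Let $p\in U$ and $a_i\in U\setminus\{p\}$. If $\{a_i'\}_{i=1}^k$ is independent in $\Sigma_p$, then $(|a_1\cdot|,\dots,|a_k\cdot|)$ is regular at $p$.
\item If $\sin\delta\le\sin^2\varepsilon$, every $(\varepsilon,\delta)$-noncritical collection is independent.
\item If $\sin\delta>\sin^2\varepsilon$, then for every $n\ge4$ there is a distance map $\mathbb R^n\to\mathbb R^4$ that is $(\varepsilon,\delta)$-noncritical at the origin and whose image has empty interior.
\end{enumerate}
\end{thm}

Thus $\sin\delta\le\sin^2\varepsilon$ is the exact range in which the theorems of \cite{F:nc} quoted above hold for all $k$ and all dimensions.
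The sphere theorem \cite[1.9]{F:nc} improves as follows.
A \textit{tripod} is a triple of points with pairwise distance $\pi$.

\begin{cor}\label{cor:sph}
Let $\Sigma$ be as above, of dimension $n$.
\begin{enumerate}
\item If $\Sigma$ contains $n+1$ independent points, it is bi-Lipschitz homeomorphic to $\mathbb S^n$.
\item If $\Sigma$ contains an $(\varepsilon,\delta)$-noncritical collection of $n+1$ points, where $0<\varepsilon,\delta<\pi/2$ and $\sin\delta\le\sin^2\varepsilon$, then in addition $\Sigma$ contains no tripod.
\end{enumerate}
\end{cor}

Part (2) answers the question raised in \cite[1.11]{F:nc}.

\begin{rem}
Definition \ref{dfn:reg} is modeled on the contractible ascending links of piecewise linear Morse theory \cite{BB} and on the microlocal Morse lemma \cite{KS}.
Theorem \ref{thm:main} can be viewed as a homotopical version of Lytchak's open map theorem \cite{L}, which derives openness from the mere existence of suitable directions.

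The main point is the implication (1)$\Rightarrow$(2).
The scale at which $T_x$ approximates the space is not uniform in $x$, so the infinitesimal contractions cannot simply be patched together.
Instead we subtract penalty terms from $\langle\lambda,f\rangle$, which reduces the problem to removing one point at a time.
The reverse induction that organizes this, adding one distance function at each step, comes from \cite{Per}, \cite{LN:geod}, \cite{LN:top}.
We use the weak slope of metric critical point theory \cite{DM}, \cite{Ka}, \cite{IS} to keep track of the deformations.
\end{rem}

Sec.\ \ref{sec:nac} fixes notation, and Sec.\ \ref{sec:pre} collects preliminaries on GCBA spaces, deformations, and topology.
In Sec.\ \ref{sec:inf} we study derivatives of DC maps and prove parts (2) and (3) of Theorem \ref{thm:sharp}.
In Sec.\ \ref{sec:loc} we prove Theorems \ref{thm:main}, \ref{thm:open}, and \ref{thm:sharp}(1), and lastly Corollary \ref{cor:sph}.

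\section{Notation and conventions}\label{sec:nac}

Distances are written $|xy|$ or $|x,y|$, and open and closed balls $B(x,r)$ and $\bar B(x,r)$.
The space $\mathbb R^k$ carries the Euclidean norm, and $t_+=\max\{t,0\}$.
A map $f$ is \textit{$c$-open} if $f(B(x,r))\supset B(f(x),cr)$ for every $x$ and all small $r>0$.
All maps are continuous, contractible spaces are nonempty, and a \textit{sphere in} $Y$ is a map $\mathbb S^j\to Y$ for some $j\ge0$.

The symbol $c(\cdots)$ stands for a positive constant depending only on its arguments.
Errors written $o(r)$ or $o(1)$, as $r\to0$, may depend on the base point and on the given functions, but are uniform in all other choices.

\section{Preliminaries}\label{sec:pre}

\subsection{GCBA spaces}\label{sec:gcba}

The following facts can be found in \cite[Sec.\ 3--5]{LN:geod}.
An open ball $U$ of radius $r_0$ is \textit{tiny} if the concentric closed ball of radius $10r_0$ is compact and CAT($\kappa$), where $r_0<1$, and $r_0<\pi/(100\sqrt\kappa)$ if $\kappa>0$.
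Shortest paths in $U$ are unique, depend continuously on their endpoints, and extend to shortest paths of length $9r_0$.
Distance functions, and hence balls, are convex in $U$.
In particular, small balls are contractible.
Two short geodesics meeting at angle $\pi$ form a shortest path.

The space $\Sigma_p$ is a compact, geodesically complete CAT($1$) space of diameter $\pi$, and each of its points is the direction $a'=a_p'$ of a shortest path $pa$.
In dimension $0$, such a space is understood to be a finite set of at least two points with pairwise distance $\pi$.
On the Euclidean cone over such a space, with vertex $0$, we write $|v|=|0v|$ and $\langle v,w\rangle=|v||w|\cos\angle(v,w)$, so that $|vw|^2=|v|^2+|w|^2-2\langle v,w\rangle$.
This cone is a geodesically complete CAT($0$) space of one more dimension.
The cone over $\Sigma_p$ is $T_p$.

The map $\log x=|px|\,x_p'$ is continuous, sends $\bar B(p,r)$ onto $\bar B(0,r)\subset T_p$ for small $r$, and satisfies
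\begin{equation}\label{eq:log}
|\log x,\log y|=|xy|+o(r)\qquad(x,y\in\bar B(p,r)).
\end{equation}
Both the topological and the Hausdorff dimension of every sufficiently small ball around $p$ are equal to $\dim T_p<\infty$ (\cite[1.1, 1.2]{LN:geod}).

A DC map $f$ has a directional derivative $f'$, which is Lipschitz on $\Sigma_p$ and is extended homogeneously to $T_p$.
For $f=|a\cdot|$ with $a\neq p$, it is $-\cos|a'\cdot|$.
By \textit{moving toward $b$} we mean the deformation $H(y,t)$ that sends $y$ to the point of $yb$ at distance $t$ from $y$.
It satisfies
\begin{equation}\label{eq:int}
f(H(y,t))-f(y)=\int_0^tf'(b'_{H(y,s)})\,ds.
\end{equation}

We need a continuous approximate inverse of $\log$ (cf.\ \cite[Sec.\ 3]{Kr}).

\begin{lem}\label{lem:exp}
For small $r>0$ there is a map $e_r:\bar B(0,r)\to U$ such that $|e_r(\log y),y|=o(r)$ for all $y\in\bar B(p,r)$.
\end{lem}

\begin{proof}
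Cover $\bar B(0,r)$ by finitely many balls $B(\log y_i,r^2)$ with $y_i\in\bar B(p,r)$, and take a subordinate partition of unity $\rho=(\rho_i)$, viewed as a map to a simplex.
Map this simplex to $U$ by sending the $i$-th vertex to $y_i$ and coning along shortest paths, one vertex after another.
Each face is mapped into every convex set that contains the images of its vertices.
Let $e_r$ be the composition.
If $\rho_i(\log y)>0$, then $|yy_i|=o(r)$ by \eqref{eq:log}.
The claim follows because balls around $y$ are convex.
\end{proof}

\subsection{Ascending functions and soft maps}

In this subsection $Y$ is any locally compact metric space.

\begin{dfn}
Let $c,L>0$.
A function $g:Y\to\mathbb R$ is \textit{$c$-ascending} at $p$ if there are a neighborhood $N$ of $p$, a number $T>0$, and a map $H:N\times[0,T]\to Y$ such that
\[|y,H(y,t)|\le t,\qquad g(H(y,t))\ge g(y)+ct.\]
A map $f:Y\to\mathbb R^k$ is \textit{$L$-soft} at $p$ if there is a map $R$ from a neighborhood of $(p,f(p))$ in $Y\times\mathbb R^k$ to $Y$ satisfying \eqref{eq:soft}.
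\end{dfn}

The supremum of such $c$ is the weak slope of $-g$ in the sense of \cite{DM}.
For fixed constants, both conditions are open in $p$.
Adding an $a$-Lipschitz function, $a<c$, to a $c$-ascending function gives a $(c-a)$-ascending one.
If $f$ is $L$-soft at $p$, then $R(x,f(x))=x$ and $f$ is $1/L$-open near $p$.
Moreover $\langle\lambda,f\rangle$ is $1/L$-ascending at $p$ for every unit vector $\lambda$, via $H(y,t)=R(y,f(y)+t\lambda/L)$.

The next two lemmas patch deformations by composing them, as in \cite{CDM}.

\begin{lem}\label{lem:flow}
Let $g:Y\to\mathbb R$ be $c$-ascending at every point of a compact set $K$.
Then there is a map $H:Y\times[0,\infty)\to Y$ with $|y,H(y,t)|\le t$ such that, for each $(y,t)$, at least one of the following holds:
\begin{enumerate}
\item[(a)] $g(H(y,t))\ge g(y)+ct$;
\item[(b)] there is $z\notin K$ with $|yz|\le t$ and $g(y)\le g(z)\le g(H(y,t))$.
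\end{enumerate}
\end{lem}

\begin{proof}
Cover $K$ by open sets $N_1,\dots,N_l$ with deformations $H_i$ as in the definition.
Choose $\rho_i\ge0$ with compact support in $N_i$ such that $\sum\rho_i\le1$, with equality on $K$.
Fix $T>0$ so small that $H_i$ is defined for $t\le T$ on the $2T$-neighborhood of the support of $\rho_i$.
For $t\le T$ put
\[y_0=y,\qquad y_i=H_i(y_{i-1},\rho_i(y)t),\qquad E_t(y)=y_l,\]
where $y_i=y_{i-1}$ if $\rho_i(y)=0$.
Then $E$ is continuous, $|y,E_t(y)|\le t$, and $g(E_t(y))\ge g(y)+ct\sum\rho_i(y)$.
Define $H(y,t)=E_{t-jT}(E_T^j(y))$ for $jT\le t\le(j+1)T$.
If all the points $E_T^j(y)$ with $jT\le t$ lie in $K$, then (a) holds.
Otherwise one of them serves as $z$ in (b).
\end{proof}

\begin{lem}\label{lem:soft}
Let $f:Y\to\mathbb R^k$ be locally Lipschitz.
If $\langle\lambda,f\rangle$ is $c$-ascending at $p$ for every unit vector $\lambda$, then $f$ is $2/c$-soft at $p$.
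\end{lem}

\begin{proof}
Let $\Lambda\ge c$ be a Lipschitz constant of $f$ near $p$.
Take a finite partition of unity $(\rho_i)$ on $\mathbb S^{k-1}$ and unit vectors $\lambda_i$ such that $|\lambda-\lambda_i|\le c/(4\Lambda)$ whenever $\rho_i(\lambda)>0$.
Let $H_i$ be a deformation for $\langle\lambda_i,f\rangle$.
For $x$ near $p$ and small $t$, apply the $H_i$ to $x$ one after another, for the times $\rho_i(\lambda)t$, and call the result $E(x,\lambda,t)$.
Then $E$ is continuous and
\[|x,E(x,\lambda,t)|\le t,\qquad\langle\lambda,f(E(x,\lambda,t))-f(x)\rangle\ge3ct/4.\]

Put $\mu=c/(2\Lambda^2)$.
For $(x,y)$ near $(p,f(p))$, write $y-f(x)=a\lambda$ with $a\ge0$ and $|\lambda|=1$, and set $P_y(x)=E(x,\lambda,\mu a)$.
Since $|x,P_y(x)|\le\mu a$, this is well defined and continuous also where $a=0$.
We have
\[|y-f(P_y(x))|^2\le\left(1-\tfrac32c\mu+\Lambda^2\mu^2\right)a^2\le(1-c\mu/2)^2a^2.\]
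Hence the $j$-th step of the iteration of $P_y$, counted from $j=0$, has length at most $\mu a(1-c\mu/2)^j$.
These lengths sum to at most $2a/c$.
For $(x,y)$ close enough to $(p,f(p))$, all iterates are therefore defined, stay in a compact ball, and converge uniformly.
Their limit is the required $R(x,y)$.
\end{proof}

\subsection{Facts from topology}\label{sec:top}

A \textit{Hurewicz fibration} is a map with the homotopy lifting property for all spaces.
Its restriction over any subset of the base is again one.
If the base and the fibers are contractible, then the total space is nonempty and every sphere in it is null-homotopic.
Open subsets of CAT($\kappa$) spaces are ANRs (\cite[3.2]{Kr}), so for them the last two properties imply contractibility.

We also use the Knaster--Kuratowski--Mazurkiewicz lemma in the following form.
Let $\Delta$ be a $k$-simplex with facets $\Delta_0,\dots,\Delta_k$.
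If closed sets $A_0,\dots,A_k$ cover $\Delta$ and $A_i\cap\Delta_i=\emptyset$ for all $i$, then $\bigcap A_i\neq\emptyset$.

\section{Infinitesimal properties}\label{sec:inf}

We begin with the behavior of derivatives along shortest paths.

\begin{lem}\label{lem:semi}
Let $g$ be Lipschitz and convex near $x\in U$, and let $b\in U\setminus\{x\}$.
Then
\[-\max_{\zeta\in\Ant(b_x')}g'(\zeta)\le\liminf_{y\to x}g'(b_y')\le\limsup_{y\to x}g'(b_y')\le g'(b_x').\]
\end{lem}

\begin{proof}
Let $y_j\to x$.
Extend $by_j$ beyond $y_j$ to obtain unit speed shortest paths $\gamma_j$, defined on a fixed interval around $0$ and directed toward $b$, with $\gamma_j(0)=y_j$.
By convexity, for small $t>0$,
\[\frac{g(y_j)-g(\gamma_j(-t))}t\le g'(b_{y_j}')\le\frac{g(\gamma_j(t))-g(y_j)}t.\]
A subsequence of $\gamma_j$ converges to a shortest path whose two directions at $x$ are $b_x'$ and an antipode of $b_x'$.
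Let $j\to\infty$ along this subsequence, and then let $t\to0$.
\end{proof}

\begin{lem}\label{lem:rad}
Let $f$ be a DC map near $p\in U$ and let $\theta>0$.
If $x\neq p$ is sufficiently close to $p$ and $\xi=x_p'$, then the following hold.
\begin{enumerate}
\item $\bigl|f(x)-f(y)-|xy|f'(\xi)\bigr|\le\theta|xy|$ for every $y$ on $px$.
\item If $x$ is the midpoint of a shortest path $pq$, then for all $y$ in some neighborhood of $x$,
\[|f'(q_y')-f'(\xi)|\le\theta,\qquad|f'(p_y')+f'(\xi)|\le\theta.\]
\end{enumerate}
\end{lem}

\begin{proof}
It suffices to treat a Lipschitz convex function $g$.

(1) Consider the compact space of unit speed shortest paths $\gamma$ of a fixed small length starting at $p$.
On it, the continuous functions $Q_t=(g(\gamma(t))-g(p))/t$ decrease, as $t\to0$, to the continuous function $g'(\xi_\gamma)$, where $\xi_\gamma$ is the direction of $\gamma$.
By Dini's theorem the convergence is uniform.
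For $0\le s<t\le r$, convexity gives
\begin{equation}\label{eq:dini}
g'(\xi_\gamma)\le\frac{g(\gamma(t))-g(\gamma(s))}{t-s}\le2Q_{2r}-Q_r=g'(\xi_\gamma)+o(1).
\end{equation}
Since $px$ extends to such a path, (1) follows.

(2) Put $r=|px|$.
Each $\zeta\in\Ant(p_x')$ is the direction of an extension of $px$, so \eqref{eq:dini} gives $g'(\zeta)\le g'(\xi)+o(1)$.
This applies in particular to $\zeta=q_x'$.

Now let $\zeta\in\Ant(q_x')$, which includes the case $\zeta=p_x'$.
Take $z$ with $z_x'=\zeta$ and $|xz|=r$, so that $|qz|=2r$.
For $v=r^{-1}\log z\in T_p$, \eqref{eq:log} gives $|v,\xi|=1+o(1)$ and $|v,2\xi|=2+o(1)$.
Hence
\[|v|^2=2|v,\xi|^2-|v,2\xi|^2+2=o(1),\]
that is, $|pz|=o(r)$.
Therefore $g'(\zeta)\le(g(z)-g(x))/r=-g'(\xi)+o(1)$.
Applying Lemma \ref{lem:semi} with $b=q$ and with $b=p$ proves (2).
\end{proof}

By (1) with $y=p$ and the surjectivity of $\log$, the maps of Lemma \ref{lem:exp} satisfy
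\begin{equation}\label{eq:exp}
f(e_r(v))=f(p)+f'(v)+o(r),\qquad|\log e_r(v),v|=o(r).
\end{equation}

The next lemma adds a distance function to a soft map (cf.\ \cite[9.4]{LN:geod}, \cite[5.10]{F:nc}).
We need to control an auxiliary DC function $g$ at the same time.
For this purpose we use, for $\tau>0$, the metric
\begin{equation}\label{eq:tau}
d_\tau(x,y):=\max\{|xy|,\ |g(x)-g(y)|/\tau\}.
\end{equation}
It induces the original topology and is nonincreasing in $\tau$.
Unless $d_\tau$ is mentioned, the original metric is meant.

\begin{lem}\label{lem:add}
Let $g$ be a DC function and $h$ a DC map to $\mathbb R^m$, $m\ge0$, both defined near $p\in U$.
Suppose $h(p)=0$ and $h$ is $L$-soft at $p$ for $d_\tau$, where $L\ge1$.
If $x\neq p$ is sufficiently close to $p$ and $h(x)=0$, then the following hold.
\begin{enumerate}
\item If $|g'(x_p')|>\tau/2$, then $g-|h|$ is $\tau/4$-ascending at $x$.
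\item If $|g'(x_p')|\le\tau/2$, then $(h,|p\cdot|)$ is $32L$-soft at $x$ for $d_\tau$.
\end{enumerate}
\end{lem}

\begin{proof}
We may assume $h$ is $L$-soft at $x$ for $d_\tau$.
Apply Lemma \ref{lem:rad} to $g$, $h$, and $|p\cdot|$ with $\theta=\min\{\tau/12,1/(32L)\}$, and choose $q$ as there.
Part (1) gives $|h'(x_p')|\le\theta$.
By part (2) and \eqref{eq:int}, moving toward $p$ or $q$ near $x$ changes $h$ with speed at most $2\theta$.

(1) One of these two motions increases $g$ with speed at least $\tau/2-\theta$.
It increases $g-|h|$ with speed at least $\tau/2-3\theta\ge\tau/4$.

(2) Both motions change $g$ with speed at most $\tau$, so they have speed at most $1$ for $d_\tau$.
Let $(\lambda,\mu)\in\mathbb R^m\times\mathbb R$ be a unit vector and put $\varphi=\langle\lambda,h\rangle+\mu|p\cdot|$.
If $|\mu|>1/(4L)$, one of the motions increases $\varphi$ with speed at least $|\mu|/2-2\theta\ge1/(16L)$.
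If $|\mu|\le1/(4L)$, then $|\lambda|\ge3/4$.
In this case $\langle\lambda,h\rangle$ is $3/(4L)$-ascending at $x$ for $d_\tau$, and so $\varphi$ is $1/(2L)$-ascending.
Now apply Lemma \ref{lem:soft} with the metric $d_\tau$.
\end{proof}

We turn to independent collections.
The following is an analog of Clarke's rank condition \cite{C}.

\begin{prop}\label{prop:ind}
Let $f_1,\dots,f_k$ be Lipschitz convex functions near $p\in U$ with $f_i'=-\cos|\xi_i\cdot|$ on $\Sigma_p$.
If $\{\xi_i\}_{i=1}^k$ is independent, then $f=(f_1,\dots,f_k)$ is $L$-soft at $p$ for some $L$.
\end{prop}

\begin{proof}
For each $I$, choose $b_I$ whose direction at $p$ satisfies \eqref{eq:ind}.
By Lemma \ref{lem:semi}, there is $c>0$ such that, near $p$, moving toward $b_I$ increases $f_i$ ($i\in I$) and decreases $f_j$ ($j\notin I$) with speed at least $c$.
Given a unit vector $\lambda$, take $I=\{i\mid\lambda_i>0\}$.
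This motion increases $\langle\lambda,f\rangle$ with speed at least $c\sum|\lambda_i|\ge c$, so Lemma \ref{lem:soft} applies.
\end{proof}

Now let $\xi_1,\dots,\xi_k,\eta\in\Sigma$ satisfy \eqref{eq:nc}, where $\sin\delta\le s^2$ and $s=\sin\varepsilon$.
Let $K$ be the Euclidean cone over $\Sigma$.
For $\xi\in\Sigma$, the function $-\langle\xi,\cdot\rangle$ is a Busemann function on $K$ and hence convex.
Denote by $v+w$ twice the midpoint of $v,w\in K$.
Every concave, positively homogeneous function $\varphi$ on $K$ satisfies $\varphi(v+w)\ge\varphi(v)+\varphi(w)$.
Set
\[\xi_0=u_0=\eta,\qquad u_j=\xi_j+s\eta\quad(1\le j\le k),\]
and for $0\le i\le k$ define
\[\mu_i(v)=\min_{\bar\xi_i\in\Ant(\xi_i)}\langle\bar\xi_i,v\rangle.\]
Each $\mu_i$ is continuous, concave, and positively homogeneous, and equals $\cos\overline{|\xi_i\cdot|}$ on $\Sigma$.

\begin{lem}\label{lem:dual}
In this situation:
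\begin{enumerate}
\item $\mu_i(u_j)>0$ for all $0\le i\neq j\le k$;
\item if $\mu_0(v)>0$ and $\langle v,u_j\rangle>0$ for some $j\ge1$, then $\langle v,\xi_j\rangle>0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) For $i\ge1$ we have $\mu_i(u_0)=\mu_0(\xi_i)>s$.
Since $\mu_0(\eta)=-1$, it follows that $\mu_0(u_i)\ge\mu_0(\xi_i)-s>0$.
For distinct $i,j\ge1$,
\[\mu_i(u_j)\ge\mu_i(\xi_j)+s\mu_i(\eta)>-\sin\delta+s^2\ge0.\]

(2) Note that $\xi_j\neq\eta$.
If $|\eta\xi_j|<\pi$, extend $\eta\xi_j$ to a shortest path $\eta\bar\eta$ of length $\pi$.
The cone over this path is a convex flat half-plane, in which $\xi_j=u_j+s\bar\eta$.
If $|\eta\xi_j|=\pi$, the same identity holds on a line, with $\bar\eta=\xi_j$.
Hence $\langle v,\xi_j\rangle\ge\langle v,u_j\rangle+s\mu_0(v)>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(2), (3)]
(2) For $I=\{1,\dots,k\}$ take $\zeta=\eta$.
For any other $I$, let $a=\min_{i\neq j}\mu_i(u_j)>0$ and consider the closed convex set
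\[C=\{v\in K\mid\mu_i(v)\ge a\text{ for all }i\in I\cup\{0\}\}.\]
It does not contain $0$, and it contains $u_j$ for every $j\ge1$ outside $I$.
Let $v$ be the point of $C$ closest to $0$.
For such $j$, the CAT($0$) inequality gives $|u_j|^2\ge|v|^2+|vu_j|^2$, that is, $\langle v,u_j\rangle\ge|v|^2>0$.
By Lemma \ref{lem:dual}(2), $\zeta=v/|v|$ satisfies \eqref{eq:ind}.

(3) Choose $t$ with $\sin\varepsilon<t<\sqrt{\sin\delta}$ and orthonormal vectors $v_1,v_2,\eta\in\mathbb R^n$.
Let $a_1,a_2$ be the two points $-t\eta\pm\sqrt{1-t^2}\,v_1$, and let $a_3,a_4$ be $-t\eta\pm\sqrt{1-t^2}\,v_2$.
These are unit vectors with $\langle a_i,a_j\rangle\le t^2<\sin\delta$ for $i\neq j$ and $\langle a_i,\eta\rangle<-\sin\varepsilon$.
So \eqref{eq:nc} holds at the origin.
But $a_1+a_2=a_3+a_4$, and therefore $|a_1x|^2+|a_2x|^2=|a_3x|^2+|a_4x|^2$ for all $x$.
The image of the distance map thus lies in a quadric.
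\end{proof}

\section{Local properties}\label{sec:loc}

Our first goal is Proposition \ref{prop:key}, which passes from contractible sets of directions to deformations of the space.
We prepare three lemmas.
In them, $p\in U$ has a neighborhood of dimension at most $n$, the function $G$ is $\Lambda$-Lipschitz near $p$, and $0<\sigma\le1\le\Lambda$.

The first lemma is a quantitative form of the nerve argument behind Michael's selection theorem \cite{M}.

\begin{lem}\label{lem:sel}
Let $C\ge1$.
Suppose there is $r_0>0$ such that, for all $x\in B(p,r_0)$ and $0<r<r_0$,
\begin{enumerate}
\item[(i)] some $z\in B(x,Cr)$ satisfies $G(z)>G(x)+r$;
\item[(ii)] for every $\ell\in\mathbb R$, every sphere in $B(x,r)\cap\{G>\ell\}$ is null-homotopic in $B(x,Cr)\cap\{G>\ell\}$.
\end{enumerate}
Then $G$ is $c(n,C)$-ascending at $p$.
\end{lem}

\begin{proof}
Put $C_0=C$ and $C_j=2CC_{j-1}+1$.
Choose $r_1<r_0/C_{n+1}$ so small that $Z=B(p,r_1)\times(0,r_1)$ has dimension at most $n+1$.
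By (i), there are an open cover $\{O_v\}$ of $Z$, points $z_v$, and numbers $\ell_v$ such that for all $(x,t),(\tilde x,\tilde t)\in O_v$,
\[|xz_v|<Ct,\qquad G(z_v)>\ell_v>G(x)+t,\qquad|x\tilde x|<t,\qquad\tilde t<2t.\]
Passing to a refinement, we may assume the cover is locally finite and its nerve has dimension at most $n+1$.
For a simplex $S$ of the nerve, put $O_S=\bigcap_{v\in S}O_v$ and $\ell_S=\min_{v\in S}\ell_v$.

We construct a map $\Phi$ from the nerve to $U$ such that, for every $j$-simplex $S$,
\[\Phi(S)\subset B(x,C_jt)\cap\{G>\ell_S\}\qquad\text{for all }(x,t)\in O_S.\]
On vertices set $\Phi(v)=z_v$.
Suppose $\Phi$ is defined on the $(j-1)$-skeleton.
For a $j$-simplex $S$, pick $(\tilde x,\tilde t)\in O_S$.
Then $\Phi(\partial S)\subset B(\tilde x,C_{j-1}\tilde t)\cap\{G>\ell_S\}$.
By (ii), $\Phi$ extends over $S$ inside $B(\tilde x,CC_{j-1}\tilde t)\cap\{G>\ell_S\}$.
This ball lies in $B(x,C_jt)$ for all $(x,t)\in O_S$, as required.

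Let $H$ be the composition of $\Phi$ with the map from $Z$ to the nerve given by a subordinate partition of unity.
Then $|x,H(x,t)|\le C_{n+1}t$ and $G(H(x,t))>G(x)+t$.
Extend $H$ continuously by $H(x,0)=x$ and rescale time.
This proves the lemma with $c=1/C_{n+1}$.
\end{proof}

The second lemma removes a penalty term.

\begin{lem}\label{lem:pen}
Let $\varphi$ and $G_s$ ($s\in\mathbb R$) be functions on a common neighborhood $N$ of $p$ such that
\[G_s\le G,\qquad G_{\varphi(y)}(y)=G(y),\qquad|G_s-G_{\tilde s}|\le|s-\tilde s|.\]
If every $G_s$ is $\sigma$-ascending at every point of $N$, then $G$ is $c(n,\Lambda,\sigma)$-ascending at $p$.
\end{lem}

\begin{proof}
Fix a compact ball $\bar B(p,2T)\subset N$.
Lemma \ref{lem:flow} for this ball gives maps $H_s$ such that $G_s(H_s(y,t))\ge G_s(y)+\sigma t$ whenever $|py|+t\le2T$.
Let $\theta>0$.
For $y\in B(p,T)$ and $t\le T$, write $\varphi(y)=(j+a)\theta$ with $j\in\mathbb Z$ and $0\le a\le1$, and set
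\[E^\theta(y,t)=H_{(j+1)\theta}\bigl(H_{j\theta}(y,(1-a)t),\,at\bigr).\]
The two expressions for $\varphi(y)\in\theta\mathbb Z$ agree, so $E^\theta$ is continuous.
Replacing the index $\varphi(y)$ by $j\theta$, and later $j\theta$ by $(j+1)\theta$, changes values by at most $\theta$ each time.
Hence
\[|y,E^\theta(y,t)|\le t,\qquad G(E^\theta(y,t))\ge G(y)+\sigma t-2\theta.\]
Here $T$ does not depend on $\theta$.

We verify the conditions of Lemma \ref{lem:sel} with $C=1+2\Lambda/\sigma$.
For (i), take $z=E^\theta(x,2r/\sigma)$ with $\theta<r/2$.
For (ii), let $\phi$ be a sphere in $B(x,r)\cap\{G>\ell\}$, and let $\ell_1=\min G\circ\phi>\ell$.
Extend $\phi$ to a map $\psi$ from the disk to $B(x,r)$, and put $t=(\ell_1-G\circ\psi)_+/\sigma$.
Then $t\le2\Lambda r/\sigma$, and $t$ vanishes on the boundary.
If $2\theta<\ell_1-\ell$, the map $E^\theta(\psi,t)$ extends $\phi$ inside $B(x,Cr)\cap\{G>\ell\}$.
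\end{proof}

The third lemma removes a point.

\begin{lem}\label{lem:pt}
Suppose $G(p)=0$ and $G$ is $\sigma$-ascending at every point of a punctured neighborhood of $p$.
Let $\beta\ge3$.
Suppose that for all sufficiently small $T>0$, the set
\[N_T:=B(p,\beta T)\cap\{G>\sigma T/4\}\]
is nonempty, and every sphere in $\bar B(p,2T)\cap\{G\ge\sigma T\}$ is null-homotopic in $N_T$.
Then $G$ is $c(n,\Lambda,\sigma,\beta)$-ascending at $p$.
\end{lem}

\begin{proof}
Put $A=2+2\Lambda/\sigma$ and $M=4\Lambda(A+1)/\sigma$.
We verify the conditions of Lemma \ref{lem:sel} with $C=A+\beta M$.
Let $|px|$ and $r$ be small, and put $T=Mr$, so that $\sigma T/4=\Lambda(A+1)r$.

(i) If $|px|\ge Ar$, apply Lemma \ref{lem:flow} to $K=\bar B(x,(A-1)r)$ and take $z=H(x,2r/\sigma)$.
If $|px|<Ar$, then $G(x)+r\le\sigma T/4$, and any $z\in N_T$ will do.

(ii) Let $\phi$ be a sphere in $B(x,r)\cap\{G>\ell\}$.
Choose $\ell_1$ with $\ell<\ell_1\le\min G\circ\phi$, taking $\ell_1<0$ if $\ell<0$.

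Suppose first that $|px|\ge Ar$ or $\ell<0$.
Then $K=\bar B(x,(A-1)r)\cap\{G\le\ell_1\}$ does not contain $p$.
Let $H$ be given by Lemma \ref{lem:flow} for $K$.
Extend $\phi$ to a map $\psi$ from the disk to $B(x,r)$, and put $t=(\ell_1-G\circ\psi)_+/\sigma\le(A-2)r$.
The map $H(\psi,t)$ extends $\phi$ inside $B(x,(A-1)r)$.
It takes values in $\{G\ge\ell_1\}$.
Indeed, this is clear in case (a), and in case (b) the point $z$ lies in $B(x,(A-1)r)\setminus K$, so that $G(z)>\ell_1$.

Suppose next that $|px|<Ar$ and $\ell\ge0$.
Then $\phi$ lies in $B(p,(A+1)r)\subset B(p,T)$, and in particular $\ell<\sigma T/4$.
The set $K=\bar B(p,2T)\cap\{G\ge\ell_1\}$ does not contain $p$.
Let $H$ be given by Lemma \ref{lem:flow} for this $K$.
For $y$ in the image of $\phi$ and $t\le T$, case (b) is impossible.
Thus $H$ deforms $\phi$ inside $K$ to a sphere in $\bar B(p,2T)\cap\{G\ge\sigma T\}$, which contracts in $N_T$.
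Both $K$ and $N_T$ lie in $B(x,Cr)\cap\{G>\ell\}$.
\end{proof}

\begin{prop}\label{prop:key}
Let $W\subset U$ be an open set of dimension at most $n$, let $g$ be a $1$-Lipschitz DC function on $W$, and let $\varepsilon>0$.
Suppose $\{\xi\in\Sigma_x\mid g'(\xi)>t\}$ is contractible for all $x\in W$ and $0<t<\varepsilon$.
Then $g$ is $c(n,\varepsilon)$-ascending at every point of $W$.
\end{prop}

\begin{proof}
Put $L_m=32^m$ and $\Lambda=n+1$, and define $d_\tau$ on $W$ by \eqref{eq:tau}.
By reverse induction on $m=n+1,\dots,0$, we find $\tau_m,\sigma_m\in(0,1]$, depending only on $m$, $n$, and $\varepsilon$, with the following property.
\begin{quote}
$(P_m)$ Let $h:W\to\mathbb R^m$ have coordinates of the form $|a\cdot|-s$ with $a\in U$ and $s\in\mathbb R$.
If $h$ is $L_m$-soft at $p\in W$ for $d_{\tau_m}$, then $G=g-|h|$ is $\sigma_m$-ascending at $p$.
\end{quote}
The map to $\mathbb R^0$ is trivially soft, so $(P_0)$ is the proposition.

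The image of a soft map has nonempty interior, and Lipschitz maps do not increase Hausdorff dimension.
Hence $(P_{n+1})$ holds vacuously, with $\tau_{n+1}=\sigma_{n+1}=1$.

Let $m\le n$ and assume $(P_{m+1})$.
Write $L=L_m$, and let $c_1=c(n,\Lambda,\sigma_{m+1})$ be the constant of Lemma \ref{lem:pen}.
Define
\[\sigma=\min\left\{\varepsilon,\ \frac1{2L},\ \frac{\tau_{m+1}}4,\ c_1\right\},\qquad\tau=\tau_m=\frac{\sigma}{40\Lambda L}.\]
Let $h$ and $p$ be as in $(P_m)$.
Both $h$ and $G$ are $\Lambda$-Lipschitz.
Softness for $d_\tau$ provides a map $R$ near $(p,h(p))$ with $h(R(y,w))=w$ and
\begin{equation}\label{eq:R}
|y,R(y,w)|\le L|h(y)-w|,\qquad|g(y)-g(R(y,w))|\le L\tau|h(y)-w|.
\end{equation}

\textit{Step 1: $G$ is $\sigma$-ascending at every $x$ near $p$ with $h(x)\neq0$.}
For $y$ near $x$ and small $t$, put
\[H(y,t)=R\left(y,\ h(y)-\frac tL\,\frac{h(y)}{|h(y)|}\right).\]
By \eqref{eq:R}, this moves $y$ by at most $t$ and increases $G$ by at least $(1/L-\tau)t\ge\sigma t$.

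We will choose $\sigma_m\le\sigma$, so this settles the case $h(p)\neq0$.
From now on $h(p)=0$, and we normalize $g(p)=0$.

\textit{Step 2: $G$ is $\sigma$-ascending at every $x\neq p$ near $p$ with $h(x)=0$.}
Since $\tau\le\tau_{m+1}$, the map $h$ is $L$-soft at $p$ for $d_{\tau_{m+1}}$.
Apply Lemma \ref{lem:add} with $\tau_{m+1}$.
In its first case we are done.
In its second case, there is a neighborhood $N$ of $x$ such that $(h,|p\cdot|)$ is $L_{m+1}$-soft for $d_{\tau_{m+1}}$ at every point of $N$.
The same is then true of $(h,|p\cdot|-s)$ for all $s\in\mathbb R$.
By $(P_{m+1})$, the functions
\[G_s=g-\sqrt{|h|^2+(|p\cdot|-s)^2}\]
are $\sigma_{m+1}$-ascending at every point of $N$.
Lemma \ref{lem:pen} with $\varphi=|p\cdot|$ shows that $G$ is $c_1$-ascending at $x$.

\textit{Step 3: the remaining hypotheses of Lemma \ref{lem:pt} hold with $\beta=3+3\Lambda L$.}
By assumption, $\Omega=\{\xi\in\Sigma_p\mid g'(\xi)>\sigma/4\}$ is contractible.
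For small $T$, let $e=e_{2T}$ be the map of Lemma \ref{lem:exp}, and put
\[P_T=B(p,3T)\cap\{g>\sigma T/3\}.\]
By \eqref{eq:exp}, $e$ maps the set $Z_T=\{v\in T_p\mid|v|\le2T,\ g'(v)>\sigma T/2\}$ into $P_T$.
Pushing radially outward deformation retracts $Z_T$ onto $2T\,\Omega$, so $Z_T$ is contractible.
In particular $P_T\neq\emptyset$.

Let $\phi$ be a sphere in $\bar B(p,2T)\cap\{G\ge\sigma T\}$.
Then $g\circ\phi\ge\sigma T$.
By Lemma \ref{lem:rad}(1), $\log\circ\,\phi$ lies in $Z_T$.
By Lemma \ref{lem:exp}, $\phi$ is homotopic to $e\circ\log\circ\,\phi$ along shortest paths of length $o(T)$, which lie in $P_T$.
Hence $\phi$ is null-homotopic in $P_T$.
How small $T$ must be for this does not depend on $\phi$.

It remains to pass from $g$ to $G$.
On $B(p,3T)$ we have $|h|\le3\Lambda T$, and $3\Lambda L\tau<\sigma/12$.
So by \eqref{eq:R}, the map $R(\cdot,0)$ sends $P_T$ into $N_T$.
Thus $N_T\neq\emptyset$, and $R(\phi,0)$ is null-homotopic in $N_T$.
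Finally, the homotopy $\phi_s=R(\phi,(1-s)h\circ\phi)$, $0\le s\le1$, joins $\phi$ to $R(\phi,0)$ inside $B(p,\beta T)$, and
\[G\circ\phi_s\ge G\circ\phi+s(1-L\tau)|h\circ\phi|\ge\sigma T.\]
Therefore $\phi$ is null-homotopic in $N_T$.

Lemma \ref{lem:pt} now gives $(P_m)$ with $\sigma_m=\min\{\sigma,c(n,\Lambda,\sigma,\beta)\}$.
\end{proof}

Next we show that soft DC maps are local fibrations.
The lifts are given by a formula, so Ungar's theorems, used in \cite{LN:top} and \cite{F:nc}, are not needed.

\begin{prop}\label{prop:fib}
Let $f$ be a DC map to $\mathbb R^k$, defined near $p\in U$ and $L$-soft at $p$.
For sufficiently small $r>0$, put $D=B(f(p),r/(8L))$ and $V=B(p,r)\cap f^{-1}(D)$.
Then there is a map $Q:B(p,r)\times D\to V$ such that $f(Q(x,y))=y$, and $Q(x,f(x))=x$ for $x\in V$.
Consequently $V$ is contractible, and $f:V\to D$ is a Hurewicz fibration with contractible fibers.
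\end{prop}

\begin{proof}
We may assume $f(p)=0$.
For $(x,y)\in B(p,r)\times D$, put $z=R(x,y)$ and $s=\max\{|px|,r/2\}<r$.
Note that $|pz|$ is bounded by a fixed multiple of $r$.
Let $w$ be the point of $pz$ with
\[|zw|=\min\{2(|pz|-s)_+,\ |pz|\},\]
and define $Q(x,y)=R(w,y)$.
Then $Q$ is continuous and $f(Q(x,y))=y$.
We check that $Q=Q(x,y)$ satisfies $|pQ|\le s$.

If $|pz|\le s$, then $Q=w=z$.
This also shows $Q(x,f(x))=x$.
If $w=p$, then $|pQ|\le L|y|<r/8$.
In the remaining case, $|zw|=2(|pz|-s)>0$ and $|f(z)|<|pz|/(4L)$.
We apply Lemma \ref{lem:rad}(1) twice with $\theta=1/(8L)$.
It gives first $|f'(z_p')|\le3/(8L)$, and then $|f(w)-y|\le|zw|/(2L)$.
Hence
\[|pQ|\le|pw|+|zw|/2=|pz|-|zw|/2=s.\]

Given a map $\phi$ into $V$ and a homotopy $\psi_t$ in $D$ with $\psi_0=f\circ\phi$, the homotopy $Q(\phi,\psi_t)$ is a lift starting at $\phi$.
Moreover, $Q(\cdot,y)$ retracts $B(p,r)$ onto the fiber over $y$, and the identity of $V$ factors through the contractible space $B(p,r)\times D$.
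\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(1)$\Rightarrow$(2).
Let $W\subset B(p,\varepsilon)$ be a ball around $p$ of dimension $n=\dim T_p$ on which $f$ is $\Lambda$-Lipschitz.
Proposition \ref{prop:key} applies to $\langle\lambda,f\rangle/\Lambda$ for every unit vector $\lambda$, with $\varepsilon/\Lambda$ in place of $\varepsilon$.
Then Lemma \ref{lem:soft} gives (2).

(2)$\Rightarrow$(3).
Choose $\varepsilon\le1/(2L)$ such that $f$ is $L$-soft at every point of $B(p,\varepsilon)$.
If $u$ is $\varepsilon$-Lipschitz, then each $\langle\lambda,f+u\rangle$ is $1/(2L)$-ascending at these points.
By Lemma \ref{lem:soft}, $f+u$ is $4L$-soft there.
Proposition \ref{prop:fib} gives (3), as well as the last assertion of the theorem.

(3)$\Rightarrow$(1).
Fix $x\in B(p,\varepsilon)$, a unit vector $\lambda$, and $0<t<\varepsilon$.
Put $g=\langle\lambda,f-f(x)\rangle$ and $\Omega=\{\xi\in\Sigma_x\mid g'(\xi)>t\}$.
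For any $s\in(t,\varepsilon)$, the map $F=f-s|x\cdot|\lambda$ is a local fibration at $x$.
Take a corresponding neighborhood $V$ of $x$, and shrink it so that $F(V)$ is a ball centered at $F(x)$.
The set
\[V_+=\{y\in V\mid g(y)>s|xy|\}\]
is the preimage of an open half-ball.
By Sec.\ \ref{sec:top}, it is nonempty and all spheres in it are null-homotopic.
If $V$ is small enough, Lemma \ref{lem:rad}(1) shows that $y\mapsto y_x'$ maps $V_+$ into $\Omega$.
In particular $\Omega\neq\emptyset$.

Given a sphere $\phi$ in $\Omega$, make this construction with $s<\min g'\circ\phi$.
Let $\psi=e_r(r\phi)$, where $e_r$ is taken at the base point $x$.
By \eqref{eq:exp}, $\psi$ lies in $V_+$ for small $r$, and $\psi_x'\to\phi$ uniformly as $r\to0$.
So for small $r$, the sphere $\psi_x'$ is null-homotopic in $\Omega$, and it is homotopic to $\phi$ in $\Omega$ along shortest paths.
Hence $\Omega$ is contractible by Sec.\ \ref{sec:top}.
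\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:open}]
Let $f$ be regular at $p$.
By Theorem \ref{thm:main}, there is $L\ge1$ such that $f$ is $L$-soft at every point of a ball $W$ around $p$ of dimension $\dim T_p$.
Thus $f$ is $1/L$-open on $W$.
Since it is locally Lipschitz, $k\le\dim T_p$.

Suppose $k=\dim T_p$, and take $V\subset W$ as in Proposition \ref{prop:fib}.
The fibers of $f|_V$ are connected.
If the fiber through some $x\in V$ is not a single point, then $x$ is not isolated in it.
Lemma \ref{lem:add}(2) at $x$, with $g=0$ and $h=f-f(x)$, then gives a Lipschitz map to $\mathbb R^{k+1}$ that is soft at a point of $W$.
This contradicts $\dim W=k$.
Hence $f|_V$ is injective.
For $x,y$ near $p$, it follows that $R(x,f(y))=y$, and so $|xy|\le L|f(x)-f(y)|$.

Conversely, if $f$ is a bi-Lipschitz open embedding near $p$, then $k=\dim T_p$, and $R(x,y)=f^{-1}(y)$ satisfies \eqref{eq:soft}.
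So $f$ is regular at $p$ by Theorem \ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(1)]
Combine Proposition \ref{prop:ind} with Theorem \ref{thm:main}.
\end{proof}

We conclude with the sphere theorem.
Part (1) follows the cone argument of \cite[1.9]{F:nc}.

\begin{proof}[Proof of Corollary \ref{cor:sph}]
(1) Let $k=n+1$, let $\{\xi_i\}_{i=1}^k$ be independent, and let $K$ be the Euclidean cone over $\Sigma$.
Define $f:K\to\mathbb R^k$ by $f_i=-\langle\xi_i,\cdot\rangle$.
By Proposition \ref{prop:ind} and Theorems \ref{thm:main} and \ref{thm:open}, $f$ is a bi-Lipschitz open embedding near the vertex.
Being positively homogeneous, it is a bi-Lipschitz homeomorphism onto $\mathbb R^k$.
The maps $\xi\mapsto f(\xi)/|f(\xi)|$ and $y\mapsto f^{-1}(y)/|f^{-1}(y)|$ between $\Sigma$ and $\mathbb S^n$ are mutually inverse.
They are Lipschitz, because radial projection is Lipschitz outside any ball around the vertex.

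(2) By Theorem \ref{thm:sharp}(2), the collection is independent, so we have $f$ as above.
We use the notation of Lemma \ref{lem:dual}.
Let $\Delta$ be the standard $k$-simplex, with facets $\Delta_i=\{t_i=0\}$, $0\le i\le k$.
For $t\in\Delta$, let $\phi(t)$ be the unique minimum point of $\sum_jt_j|u_j\cdot|^2$ on $K$.
This is the barycentric simplex of Kleiner \cite[Sec.\ 4]{Kl}.
It is continuous, and $\phi(t)$ lies in every closed convex set containing the $u_j$ with $t_j>0$.
By Lemma \ref{lem:dual}(1),
\begin{equation}\label{eq:facet}
\mu_i>0\quad\text{on }\phi(\Delta_i)\qquad(0\le i\le k).
\end{equation}
In particular $0\notin\phi(\partial\Delta)$.

For $i\ge1$, the triangle inequality in $\Sigma$ gives $f_i\ge\mu_i$, so $f_i>0$ on $\phi(\Delta_i)$.
For $v=\phi(t)$ with $t\in\Delta_0$, minimality along the ray through $v$ gives $\sum_jt_j\langle v,u_j\rangle=|v|^2>0$.
By Lemma \ref{lem:dual}(2), $f_j(v)<0$ for some $j\ge1$.

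We claim that $\phi(\partial\Delta)$ meets every ray from the vertex.
Otherwise $f\circ\phi|_{\partial\Delta}$ misses a closed ray from the origin of $\mathbb R^k$.
The complement of this ray is contractible, so the map extends to $\Psi:\Delta\to\mathbb R^k\setminus\{0\}$.
The closed sets
\[A_0=\{\Psi_j\ge0\text{ for all }j\},\qquad A_i=\{\Psi_i\le0\}\quad(1\le i\le k)\]
cover $\Delta$, and $A_i\cap\Delta_i=\emptyset$ for all $i$ by the previous paragraph.
By Sec.\ \ref{sec:top} they have a common point.
But $\Psi$ vanishes at such a point, a contradiction.

By the claim and \eqref{eq:facet}, every $x\in\Sigma$ satisfies $\overline{|\xi_ix|}<\pi/2$ for some $0\le i\le k$.
This means $\Ant(x)\subset B(\xi_i,\pi/2)$.
Any two antipodes of $x$ are therefore at distance less than $\pi$, and $x$ belongs to no tripod.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BB} M. Bestvina and N. Brady, \textit{Morse theory and finiteness properties of groups}, Invent. Math. \textbf{129} (1997), 445--470.

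\bibitem{C} F. H. Clarke, \textit{On the inverse function theorem}, Pacific J. Math. \textbf{64} (1976), 97--102.

\bibitem{CDM} J.-N. Corvellec, M. Degiovanni, and M. Marzocchi, \textit{Deformation properties for continuous functionals and critical point theory}, Topol. Methods Nonlinear Anal. \textbf{1} (1993), 151--171.

\bibitem{DM} M. Degiovanni and M. Marzocchi, \textit{A critical point theory for nonsmooth functionals}, Ann. Mat. Pura Appl. \textbf{167} (1994), 73--100.

\bibitem{F:nc} T. Fujioka, \textit{Noncritical maps on geodesically complete spaces with curvature bounded above}, arXiv:2107.08859.

\bibitem{F:ext} T. Fujioka, \textit{Extremal subsets in geodesically complete spaces with curvature bounded above}, arXiv:2207.10369.

\bibitem{FG:top} T. Fujioka and S. Gu, \textit{Topological regularity of Busemann spaces of nonpositive curvature}, arXiv:2504.14455.

\bibitem{FG:geod} T. Fujioka and S. Gu, \textit{Geodesically complete Busemann spaces of nonpositive curvature}, arXiv:2612.16269.

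\bibitem{IS} A. Ioffe and E. Schwartzman, \textit{Metric critical point theory 1. Morse regularity and homotopic stability of a minimum}, J. Math. Pures Appl. \textbf{75} (1996), 125--153.

\bibitem{KS} M. Kashiwara and P. Schapira, \textit{Sheaves on manifolds}, Springer, 1990.

\bibitem{Ka} G. Katriel, \textit{Mountain pass theorems and global homeomorphism theorems}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{11} (1994), 189--209.

\bibitem{Kl} B. Kleiner, \textit{The local structure of length spaces with curvature bounded above}, Math. Z. \textbf{231} (1999), 409--456.

\bibitem{Kr} L. Kramer, \textit{On the local structure and the homology of CAT($\kappa$) spaces and Euclidean buildings}, Adv. Geom. \textbf{11} (2011), 347--369.

\bibitem{L} A. Lytchak, \textit{Open map theorem for metric spaces}, St. Petersburg Math. J. \textbf{17} (2006), 477--491.

\bibitem{LN:geod} A. Lytchak and K. Nagano, \textit{Geodesically complete spaces with an upper curvature bound}, Geom. Funct. Anal. \textbf{29} (2019), 295--342.

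\bibitem{LN:top} A. Lytchak and K. Nagano, \textit{Topological regularity of spaces with an upper curvature bound}, J. Eur. Math. Soc. \textbf{24} (2022), 137--165.

\bibitem{LNS} A. Lytchak, K. Nagano, and S. Stadler, \textit{CAT(0) 4-manifolds are Euclidean}, arXiv:2109.09438.

\bibitem{M} E. Michael, \textit{Continuous selections. II}, Ann. of Math. \textbf{64} (1956), 562--580.

\bibitem{Per} G. Perelman, \textit{Elements of Morse theory on Aleksandrov spaces}, St. Petersburg Math. J. \textbf{5} (1994), 205--213.

\end{thebibliography}

\end{document}
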